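\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Limit points of eigenvalue distributions]{Divergence and limit points of the eigenvalue distributions of complex sampling Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


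\begin{abstract}
We consider Jacobi matrices of order $n$ whose entries are the values of two fixed complex functions at the points $k/n$. It has been conjectured that their eigenvalues have a limiting distribution. We show that the limit can fail to exist even for discrete Schr\"odinger matrices with a real-analytic potential. For every nonzero off-diagonal function with a real-analytic square, it fails to exist for a Baire-typical smooth diagonal. If the frozen spectra sweep out a domain without overlap, we determine all limit points in the typical case: they are exactly the probability measures whose logarithmic potential is dominated by that of the Kuijlaars--Van Assche measure. The proofs rest on the fact that a positive proportion of the eigenvalues can be prescribed by a perturbation which is small in a fixed complex half-plane.
\end{abstract}

\maketitle

\section{Introduction}

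Two continuous functions $\alpha,\beta:[0,1]\to\C$ determine the \emph{sampling Jacobi matrices} $J_n=J_n(\alpha,\beta)$. These are the tridiagonal $n\times n$ matrices with entries
\[
 (J_n)_{k,k}=\beta\left(\tfrac kn\right)\quad\text{and}\quad (J_n)_{k,k+1}=(J_n)_{k+1,k}=\alpha\left(\tfrac kn\right).
\]
For real $\alpha$ and $\beta$, the eigenvalue counting measures of $J_n$ converge to an average of arcsine laws \cite{kms,kva,tilli}. For complex functions, Blaschke and \v Stampach \cite[Sec.~4]{bs-charlier} pose the determination of the limit as an open problem. Following Bourget, Alvarez Loya, and McMillen \cite{blm}, they state the conjecture that the limit exists and is carried by finitely many analytic arcs.

In this paper we show that the existence part of the conjecture is false even when $\alpha=1$ and $\beta$ is real-analytic (Theorem~\ref{thm:analytic}). Among smooth functions $\beta$, divergence is the typical behavior in the sense of Baire category. Under a condition which, for $\alpha=1$, means that $\Im\beta'$ has no zeros, we also solve the problem completely for typical smooth $\beta$: every measure which satisfies one elementary inequality is the limit along a subsequence (Theorem~\ref{thm:smooth}).

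The evidence for the conjecture comes from numerical experiments and from functions with a large domain of analyticity. Blaschke and \v Stampach found the limit in two models, related to the Lommel and the Charlier polynomials \cite{bs-lommel,bs-charlier}. Cosine potentials are studied in \cite{bec-olt,klo-olt}. The closest work to ours is due to Shapiro \cite{shapiro}. He proves convergence to a measure on finitely many arcs when $\alpha$ is a positive constant, $\Im\beta'>0$, and $\beta$ has a holomorphic extension which reaches the complex turning points. He conjectures the same for generic banded symbols with piecewise analytic coefficients, and he shows that all limit points obey the inequality just mentioned \cite[Conj.~1.2 and Thm.~1.3]{shapiro}. Random tridiagonal perturbations are treated in \cite{gia-sha}.

The earlier examples of divergence known to us are arithmetic, and have an off-diagonal function with zeros. Kuijlaars and McLaughlin \cite{kui-mcl} showed that the roots of Laguerre polynomials with a large negative parameter are sensitive to its distance from the integers. Shapiro \cite[Thm.~1.3(5)]{shapiro} gives a reducible pentadiagonal example in which even and odd orders behave differently. The mechanism found here is different, and it operates throughout open sets of sampling functions. In spirit, Theorem~\ref{thm:smooth} is close to the construction by Simon and Totik \cite{sim-tot} of orthogonal polynomials on the unit circle whose root distributions accumulate at every probability measure on the disk.

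Section~\ref{sec:main} contains the statements and describes the method, whose core is an inverse eigenvalue result, Theorem~\ref{thm:key}. In Section~\ref{sec:limit}, we derive the main results from it. Its proof is postponed to Section~\ref{sec:key}. Section~\ref{sec:appl} applies the results to the two solvable models and ends with remarks on their scope.

\section{The main results and the method}\label{sec:main}

\subsection{Main results}

Throughout, $\alpha\in C([0,1])$ is fixed, and \emph{$q:=\alpha^2$ is real-analytic on $[0,1]$ and not identically zero}. For $\beta\in C^1([0,1])$, let $\mu_n(\beta)$ be the probability measure which gives mass $1/n$ to each eigenvalue of $J_n(\alpha,\beta)$, counted with algebraic multiplicity. These measures are supported in a disk independent of $n$. Hence the set $\LL(\beta)$ of their weak subsequential limits is nonempty and compact. Distances between measures refer to the bounded Lipschitz metric.

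Freezing the entries at $x$ leads to the segment $\beta(x)+2\alpha(x)[-1,1]$. These segments are parametrized by the map
\[
 \Phi:[0,1]\times[-1,1]\to\C,\qquad \Phi(x,u):=\beta(x)+2u\,\alpha(x).
\]
The \emph{standard measure} $\mu$ is the image of $\dd x\,\dd u/(\pi\sqrt{1-u^2})$ under $\Phi$. In the real case, it is the limit found in \cite{kva}. We put $U^\nu(z):=\int\log|z-w|\,\dd\nu(w)$ and
\[
 \MM(\beta):=\{\nu \mid \nu\text{ is a compactly supported probability measure, } U^\nu\le U^\mu\text{ in }\C\}.
\]

A point $z$ is called \emph{simple} if it has exactly one preimage under $\Phi$, this preimage lies in the open rectangle, and the Jacobian of $\Phi$ does not vanish there. Uniqueness of the preimage $(x,u)$ forces $\alpha(x)\ne0$, so the Jacobian is defined. Simple points form an open set, in which $\mu$ has a positive continuous density $\rho$. We call $\Phi$ an \emph{embedding} if it is injective and its Jacobian has no zeros in the closed rectangle.

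For $\eta>0$, let $\HH_\eta:=\{x\in\C\mid\Im x<\eta\}$. Let $X_\eta$ be the Banach space of bounded holomorphic functions in $\HH_\eta$ whose derivative is bounded and uniformly continuous, with the norm $\sup|\varphi|+\sup|\varphi'|$. Its elements are real-analytic on $[0,1]$. A property is \emph{typical} if it holds outside a set of the first category.

\begin{thm}\label{thm:analytic}
Let $\beta$ be real-analytic on $[0,1]$ and have a simple point. Then there are a closed disk $B$ and numbers $t,\eta_0>0$ such that, for every $\eta\in(0,\eta_0)$ and a typical $\varphi$ in the ball $\|\varphi\|<\eta_0$ of $X_\eta$, the following holds.
\begin{enumerate}[{\upshape i)}]
\item For every probability measure $\nu$ on $B$, some $\nu'\in\LL(\beta+\varphi)$ satisfies $\nu'\ge t\nu$. In particular, the sequence $\mu_n(\beta+\varphi)$ does not converge.
\item If $\Phi$ is an embedding and $\delta>0$ is given in advance, $\eta_0$ can be chosen so that, in addition, every element of $\MM(\beta)$ lies within distance $\delta$ of $\LL(\beta+\varphi)$.
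\end{enumerate}
\end{thm}

\begin{thm}\label{thm:smooth}
Let $d\in\N\cup\{\infty\}$. A typical $\beta\in C^d([0,1])$ has the following properties.
\begin{enumerate}[{\upshape i)}]
\item The sequence $\mu_n(\beta)$ does not converge.
\item If $\Phi$ is an embedding, then $\LL(\beta)=\MM(\beta)$.
\end{enumerate}
\end{thm}

\begin{rem}
The inclusion $\LL(\beta)\subset\MM(\beta)$ always holds, see Lemma~\ref{lem:upper}. Thus Theorem~\ref{thm:smooth}(ii) says that there is no other constraint. The convex set $\MM(\beta)$ contains the two-dimensional measure $\mu$, measures with an atom at any given simple point, and all mother bodies of $\mu$ in the sense of \cite{shapiro}. All of them arise from one and the same sequence of matrices.
\end{rem}

\begin{rem}
Polynomials with a simple point are dense in $C^d([0,1])$ by Lemma~\ref{lem:simple}. Hence so are the real-analytic functions $\beta$ for which the limit does not exist. For $\alpha=1$, the map $\Phi$ is an embedding if and only if $\Im\beta'$ has no zeros. Theorem~\ref{thm:analytic} therefore shows that the hypothesis on the holomorphic extension in the main theorem of \cite{shapiro} cannot be replaced by real-analyticity. (For constant $\alpha$, the sampling used there differs from ours by the reflection $x\mapsto1-x$.)
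\end{rem}

\subsection{The method}

Let $K$ be a compact subset of one connected component of the set of simple points, and let $\varepsilon\in(0,1)$. Consider a finite sum $\sigma=\sum_jt_j\delta_{z_j}$ with $t_j>0$ and distinct $z_j\in K$. We call it \emph{$(K,\varepsilon)$-admissible} for $\beta$ if there is an integrable function $v\ge0$, vanishing outside $K$, such that
\begin{equation}\label{eq:adm}
 \Delta v\le2\pi\big((1-\varepsilon)\mu-\sigma\big)
\end{equation}
in the sense of distributions. We call $\sigma$ \emph{admissible} if this holds for some $K$ and $\varepsilon$, and \emph{rational} if all $t_j\in\Q$ and $z_j\in\Q+\ii\Q$.

Examples are obtained from disks. If $\lambda_B$ is the normalized area measure of a disk $B$ with center $z_0$, then $v_B:=U^{\lambda_B}-U^{\delta_{z_0}}$ satisfies
\begin{equation}\label{eq:vB}
 v_B\ge0,\qquad v_B=0\ \text{ outside }B,\qquad \Delta v_B=2\pi(\lambda_B-\delta_{z_0}).
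\end{equation}

The next theorem says that an admissible measure can be inserted into the spectrum exactly. We write $\|\cdot\|_2$ for the norm of the Hardy space $H^2(\HH_\eta)$.

\begin{thm}\label{thm:key}
Let $\beta$ be real-analytic on $[0,1]$, and let $K$ and $\varepsilon$ be as above. There is $\eta_0>0$ with the following property. Suppose that $0<\eta<\eta_0$, that $\varphi$ is holomorphic in a neighborhood of $\overline{\HH_\eta}$ with $|\varphi|+|\varphi'|\le\eta_0$ in $\HH_\eta$, that $\sigma=\sum_j t_j\delta_{z_j}$ is $(K,\varepsilon)$-admissible for $\beta$, and that $Z\subset[0,1]$ is finite. Then, for all large $n$, there is $\psi_n\in H^2(\HH_\eta)$ such that $\psi_n=0$ on $Z$, $\|\psi_n\|_2=O(n^{-5})$, and every $z_j$ is an eigenvalue of $J_n(\alpha,\beta+\varphi+\psi_n)$ of algebraic multiplicity at least $\lfloor t_jn\rfloor$.
\end{thm}

By a theorem of Friedland \cite{friedland}, any spectrum can be produced by some diagonal perturbation. It is also known that the eigenvalues of $J_n$ are very unstable \cite{tre-cha}. The point of Theorem~\ref{thm:key} is that the instability can be steered, by perturbations which are small in a fixed complex domain. The main external tool is H\"ormander's estimate, which we use in the following form \cite[Thm.~2.2.1$'$]{hormander}. The area measure is denoted by $\dd A$.

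\begin{thm}[H\"ormander]\label{thm:hormander}
Let $G\subset\C$ be a bounded domain, and let $\Psi$ be subharmonic in $G$ with $\Delta\Psi\ge\lambda$ for a constant $\lambda>0$. If $f\in L^2(G,e^{-\Psi}\dd A)$, then the equation $\dbar g=f$ has a solution with
\[
 \int_G|g|^2e^{-\Psi}\,\dd A\le\frac4\lambda\int_G|f|^2e^{-\Psi}\,\dd A.
\]
\end{thm}

The proof of Theorem~\ref{thm:key} has four steps.
\begin{enumerate}[{\upshape 1)}]
\item We express the characteristic polynomial through determinants sampled next to the line $\Im x=\eta$. This bounds it by $e^{nW}$, where $W$ is strictly subharmonic.
\item We show that, before $\psi_n$ is added, the characteristic polynomial is much smaller than $e^{nW}$. We also compute its derivative with respect to the diagonal.
\item We show that this derivative has an approximate right inverse, bounded uniformly in $n$, modulo functions with the prescribed zeros.
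\item We solve the nonlinear equation by iteration.
\end{enumerate}

\section{The limit points}\label{sec:limit}

In this section we prove Theorems~\ref{thm:analytic} and~\ref{thm:smooth}, taking Theorem~\ref{thm:key} for granted.

\subsection{An upper bound}

Let $\tau_1(x,z)$ and $\tau_2(x,z)$ be the roots of the equation
\begin{equation}\label{eq:char}
 \tau^2-(z-\beta(x))\tau+q(x)=0,
\end{equation}
and let $\tau^*:=\max(|\tau_1|,|\tau_2|)$. The roots have equal moduli exactly when $z\in\beta(x)+2\alpha(x)[-1,1]$, and they coincide exactly when $z=\beta(x)\pm2\alpha(x)$. The potential of the arcsine law of this segment is $\log\tau^*(x,z)$, so
\begin{equation}\label{eq:Umu}
 U^\mu(z)=\int_0^1\log\tau^*(x,z)\,\dd x.
\end{equation}

Put $h:=1/n$ and $x_l:=lh$. Let $D_{i,k}$ be the principal minor of $z-J_n$ with rows $i,\dots,k$, with the conventions $D_{i,i-1}=1$ and $D_{i,i-2}=0$. Then
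\[
 \binom{D_{i,l}}{D_{i,l-1}}=T_l\binom{D_{i,l-1}}{D_{i,l-2}},\qquad
 T_l:=\begin{pmatrix}z-\beta(x_l)&-q(x_{l-1})\\1&0\end{pmatrix}.
\]
Suppose that the roots are distinct for all $x\in[0,1]$. Then they are $C^1$ functions of $x$, and
\begin{equation}\label{eq:diag}
 V(x_l)^{-1}T_lV(x_{l-1})=\diag(\tau_1(x_l),\tau_2(x_l))+O(h),\qquad V:=\begin{pmatrix}\tau_1&\tau_2\\1&1\end{pmatrix}.
\end{equation}
Since $\tau^*$ is bounded away from zero, it follows that
\begin{equation}\label{eq:apriori}
 |D_{i,k}|\le C\prod_{l=i}^k\tau^*(x_l).
\end{equation}
This gives the following lemma, which is proved in \cite[Thm.~1.3(2)]{shapiro} for piecewise analytic banded symbols.

\begin{lem}\label{lem:upper}
For every $\beta\in C^1([0,1])$, we have $\LL(\beta)\subset\MM(\beta)$.
\end{lem}

\begin{proof}
The points $\beta(x)\pm2\alpha(x)$ form a set of zero area. For all other $z$, formulas \eqref{eq:Umu} and \eqref{eq:apriori} give $\limsup_nU^{\mu_n(\beta)}(z)\le U^\mu(z)$. Along a subsequence which converges to $\nu$, the potentials converge to $U^\nu$ in $L^1_{\rm loc}$. Hence $U^\nu\le U^\mu$ almost everywhere, and then everywhere by subharmonicity.
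\end{proof}

\subsection{Simple points and admissible measures}

By compactness and the inverse function theorem, a compact set of simple points remains simple under small $C^1$ perturbations of $\beta$, and $\rho$ changes uniformly little on it. Applying this to a compact connected neighborhood of $K$, we see that a $(K,\varepsilon)$-admissible measure is $(K,\varepsilon/2)$-admissible for all functions close to $\beta$ in $C^1$.

\begin{lem}\label{lem:simple}
The functions with a simple point form an open subset of $C^d([0,1])$, and the polynomials among them are dense in $C^d([0,1])$.
\end{lem}

\begin{proof}
Only the density remains to be shown. Polynomials $\beta$ such that $\beta'\ne0$ on $[0,1]$ and $\beta([0,1])$ is not contained in a line are dense. Take one of them, and let $P$ be the convex hull of the range of $\Phi$.

We claim that $P$ has an exposed point $z_*$ outside the finite set $\beta(q^{-1}(0))$. Otherwise, by Straszewicz's theorem \cite[Thm.~18.6]{rockafellar}, $P$ is a polygon with vertices in this set. It has at least three vertices, so one of them is $\beta(x)$ with $0<x<1$. This is impossible, because a curve in $P$ cannot pass through a vertex with nonzero velocity.

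Thus $z_*=\Phi(x_*,u_*)$ with $\alpha(x_*)\ne0$ and $u_*=\pm1$. Let $\ell(z)=\Re(\bar\zeta z)$, $|\zeta|=1$, attain its maximum on $P$ only at $z_*$. Then $\ell(\alpha(x_*))\ne0$. Add to $\beta$ the polynomial
\[
 -\delta\zeta(x-x_*)^2+\ii\delta'\zeta(x-x_*),\qquad \delta,\delta'>0.
\]
Now $\ell\circ\Phi$ attains its maximum only at $(x_*,u_*)$, so this is the only preimage of $z_*$. The Jacobian at this point has changed by $-2\delta'\ell(\alpha(x_*))$, so it is nonzero for all small $\delta'$. Consequently, interior points of the rectangle close to $(x_*,u_*)$ are mapped to simple points.
\end{proof}

\begin{lem}\label{lem:disk}
If $\beta$ has a simple point, there are closed disks $B\subset K$ and $t>0$ such that $t\nu$ is $(K,1/2)$-admissible for every finitely supported probability measure $\nu$ on $B$.
\end{lem}

\begin{proof}
Let $K$ be a disk of radius $2r$ consisting of simple points, $B$ the concentric disk of radius $r$, and $t:=\frac12\pi r^2\min_K\rho$. If $t\nu=\sum_jt_j\delta_{z_j}$, let $B_j$ be the disk of radius $r$ centered at $z_j$. By \eqref{eq:vB}, the function $v=\sum_jt_jv_{B_j}$ satisfies \eqref{eq:adm}.
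\end{proof}

\begin{lem}\label{lem:approx}
Let $\Phi$ be an embedding with range $Q$. Then every $\nu\in\MM(\beta)$ is supported in $Q$ and is a weak limit of rational admissible measures.
\end{lem}

\begin{proof}
The simple points form the interior $\Omega$ of the closed Jordan domain $Q$. Put $v:=U^\mu-U^\nu\ge0$. This function is superharmonic in $\C\setminus Q$ and tends to $0$ at infinity. By the minimum principle on the Riemann sphere, $v=0$ outside $Q$. So $\nu$ is supported in $Q$, and $\Delta v=2\pi(\mu-\nu)\le2\pi\mu$. The task is to move the support of $v$ into $\Omega$, although $\rho$ is unbounded near two sides of $Q$.

\textbf{A holomorphic vector field:} Extend $\Phi$ to a $C^1$ diffeomorphism of a slightly larger rectangle, and regard $x$, $u$, and $p:=1-u^2$ as functions of $z$. Then $Q$ is the set where $x$, $1-x$, and $p$ are nonnegative. In $\Omega$ we have $\rho=\rho_0p^{-1/2}$, where $\rho_0$ is positive and continuous near $Q$.

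Let $g_0$ be the image of the vector field $(x-\frac12)\partial_x+u\partial_u$ under $\Phi$. Each of the functions $x$, $1-x$, $p$ has a negative derivative along $g_0$ at the points of $\partial Q$ where it vanishes. The field $g_0$ has a single zero $z_0$, of index one. Hence $g_0=(z-z_0)e^f$ on $\partial Q$ with $f$ continuous. By the Walsh--Lebesgue theorem \cite[Sec.~6.3]{ransford}, every real continuous function on $\partial Q$ is a uniform limit of harmonic polynomials. So there is a polynomial $P$ such that the direction of the entire function $g:=(z-z_0)e^P$ is as close to that of $g_0$ on $\partial Q$ as we wish. We choose $P$ so that the three derivatives remain negative along $g$.

Put $f_t(z):=z+tg(z)$. There is a compact neighborhood $Q'$ of $Q$ such that, for all small $t>0$, the map $f_t$ is conformal on $Q'$ and sends $Q'\setminus\Omega$ into $\C\setminus Q$. For $L>0$ and small $r>0$, define
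\[
 v_1:=\frac1L\int_{re^{-L}}^{r}v\circ f_t\,\frac{\dd t}t\quad\text{in }Q',
\]
and $v_1:=0$ elsewhere. Then $v_1\ge0$ has compact support in $\Omega$, and $v_1\to v$ in $L^1$ as $r\to0$.

\textbf{The Laplacian of $v_1$:} We interpret $p^{-1/2}$ as $0$ where $p\le0$. Uniformly in $\Omega$, as $r\to0$,
\[
 \frac{\Delta v_1}{2\pi}\le(1+o(1))\,\rho_0(z)\,\frac1L\int_{re^{-L}}^rp(f_t(z))^{-1/2}\,\frac{\dd t}t .
\]
There are $p_0,c,C>0$ such that $-C\le\partial_t\,p(f_t(z))\le-c$ whenever $z\in\Omega$, $p(z)<p_0$, and $t$ is small. If $p(z)\ge p_0$, the right-hand side above equals $(1+o(1))\rho(z)$. If $p(z)<p_0$, we split the integral at $t_0:=p(z)/\sqrt L$. For $t\le t_0$, we have $p(f_t(z))\ge(1-C/\sqrt L)p(z)$. The contribution of $t>t_0$ to the average is at most
\[
 \frac1{Lt_0}\int_0^rp(f_t(z))^{-1/2}\,\dd t\le\frac{2\sqrt{p(z)}}{cLt_0}=\frac{2}{c\sqrt L}\,p(z)^{-1/2}.
\]
Given $\varepsilon\in(0,1/3)$, we therefore get $\Delta v_1\le2\pi(1+\varepsilon)\mu$ if $L$ is large and $r$ is small. Since $\rho$ is positive and continuous in $\Omega$, a sufficiently fine mollification $v_2\in C_c^\infty(\Omega)$ of $(1-3\varepsilon)v_1$ satisfies $v_2\ge0$ and $\Delta v_2\le2\pi(1-\varepsilon)\mu$. We may arrange that $v_2\to v$ in $L^1$ as $\varepsilon\to0$. The positive measures
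\[
 \nu_2:=(1-\varepsilon)\mu-\frac{\Delta v_2}{2\pi}
\]
then converge weakly to $\nu$.

\textbf{Discretization:} The measure $\nu_2$ is carried by $\Omega$, where it has a continuous density $\rho_2$. By the Vitali covering theorem, it can be approximated arbitrarily well by a rational measure $\sigma=\sum_jt_j\delta_{z_j}$, where the $z_j$ are the centers of finitely many small disjoint closed disks $B_j\subset\Omega$ and $t_j\le\operatorname{area}(B_j)\min_{B_j}\rho_2$. Then $\sum_jt_j\lambda_{B_j}\le\nu_2$. By \eqref{eq:vB}, the function $v_2+\sum_jt_jv_{B_j}$ satisfies \eqref{eq:adm}.
\end{proof}

\subsection{The category argument}

For a rational measure $\sigma=\sum_jt_j\delta_{z_j}$ and $N\in\N$, let $O_{\sigma,N}$ be the set of all $\beta$ such that, for some $n\ge N$,
\[
 \mu_n(\beta)\big(\{z\mid|z-z_j|<1/N\}\big)>t_j-1/N\quad\text{for all }j.
\]
This set is open in the uniform norm. If $\beta\in O_{\sigma,N}$ for all $N$, then $\sigma$ is dominated by an element of $\LL(\beta)$. As $\LL(\beta)$ is compact, the property of being dominated by one of its elements passes to weak limits.

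\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $\eta_0$ be given by Theorem~\ref{thm:key} for some $K$ and $\varepsilon$, and let $\eta<\eta_0$. Let $\sigma$ be rational and $(K,\varepsilon)$-admissible, and let $\varphi\in X_\eta$ with $\|\varphi\|<\eta_0$. The translates $\varphi(\cdot-2\ii y)$ tend to $\varphi$ in $X_\eta$ as $y\to0+$. For small $y$, Theorem~\ref{thm:key} applies to such a translate with $\eta+y$ in place of $\eta$, and the resulting functions $\psi_n$ tend to $0$ in $X_\eta$. Hence the open set $\{\varphi\mid\beta+\varphi\in O_{\sigma,N}\}$ is dense in the ball. It follows that, for a typical $\varphi$, every weak limit of rational $(K,\varepsilon)$-admissible measures is dominated by an element of $\LL(\beta+\varphi)$.

For claim (i), take $B$, $K$, and $t$ from Lemma~\ref{lem:disk} and $\varepsilon=1/2$. If $\mu_n(\beta+\varphi)$ converged, the limit would have an atom of mass at least $t$ at every point of $B$, which is absurd.

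For claim (ii), Lemma~\ref{lem:approx} provides finitely many rational admissible measures $\sigma$ such that every $\nu\in\MM(\beta)$ is within distance $\delta/2$ of one of them. We enlarge $K$ and decrease $\varepsilon$ so that they are all $(K,\varepsilon)$-admissible. If $\sigma$ is within distance $\delta/2$ of $\nu$, its mass is at least $1-\delta/2$. So any probability measure which dominates $\sigma$ is within distance $\delta$ of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The boundary of an open set is nowhere dense. By Lemma~\ref{lem:simple}, a typical $\beta\in C^d([0,1])$ has a simple point and lies on the boundary of none of the countably many sets $O_{\sigma,N}\cap C^d([0,1])$. Fix such a function $\beta$.

Let $\sigma$ be rational and admissible for $\beta$. It is admissible also for all polynomials close to $\beta$. Theorem~\ref{thm:key}, applied to these polynomials with $\varphi=0$, shows that they belong to the closure of $O_{\sigma,N}$ in $C^d([0,1])$. So does $\beta$, and therefore $\beta\in O_{\sigma,N}$ for all $N$. Thus every weak limit of rational admissible measures is dominated by an element of $\LL(\beta)$.

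Claim (i) now follows from Lemma~\ref{lem:disk} as before. Claim (ii) follows from Lemmas~\ref{lem:upper} and~\ref{lem:approx}, because a probability measure cannot be dominated by a different one.
\end{proof}

\section{Prescribing the eigenvalues}\label{sec:key}

This section contains the proof of Theorem~\ref{thm:key}.

\subsection{The characteristic roots and the weight}

Choose domains with $K\subset G_0\Subset G_1\Subset G_2$ such that $\overline{G_2}$ consists of simple points. The first coordinates of their preimages fill a compact subinterval of $(0,1)$ on which $q\ne0$. Let $I$ be a closed interval with the same two properties which contains it in its interior.

For $z\in\overline{G_2}$ and $x\in[0,1]$, the roots of \eqref{eq:char} are distinct. We label them continuously so that $|\tau_1|>|\tau_2|$ at $x=0$. Their moduli agree at exactly one $x$. Near this point, $\tau_{1,2}=\alpha e^{\pm\ii\theta}$, where $z=\beta(x)+2\alpha(x)\cos\theta$. At the point itself, $\theta$ is real, $\sin\theta\ne0$, and
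\[
 \partial_x\theta=\frac{\partial_x\Phi}{\sin\theta\;\partial_u\Phi}
\]
is not real, because the Jacobian of $\Phi$ is nonzero. So $\log|\tau_1/\tau_2|=-2\Im\theta$ has a simple zero there. The set $\overline{G_2}$ is connected and the eigenvalues do not depend on the sign of $\alpha$. Hence we may assume that $\theta\in(0,\pi)$ at this zero for all $z$.

These properties are stable under small $C^1$ perturbations and small complex shifts of $x$. From now on, $\tau_1$ and $\tau_2$ denote the roots of \eqref{eq:char} with $\beta$ replaced by $b:=\beta+\varphi$. There are $\kappa\in(0,1/4)$ and $y_0>0$ such that the following holds for all sufficiently small $\eta_0$, and all $\eta$ and $\varphi$ as in Theorem~\ref{thm:key}. Here $z\in\overline{G_2}$ and $\mathcal R:=[-y_0,1+y_0]+\ii[-y_0,\eta]$.
\begin{enumerate}[{\upshape a)}]
\item The roots are distinct and holomorphic in a neighborhood of $\mathcal R\times\overline{G_2}$, and $q(x)\ne0$ if $x\in\mathcal R$ and $\Re x\in I$.
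\item In $\mathcal R$, we have $|\tau_2/\tau_1|\le e^{-\kappa}$ for $\Re x\le2\kappa$, and $|\tau_1/\tau_2|\le e^{-\kappa}$ for $\Re x\ge1-2\kappa$.
\item On each segment $\mathcal R\cap\{\Im x=y\}$, the function $|\tau_1|-|\tau_2|$ has exactly one zero $\xi_y(z)$. This zero is simple and lies in the interior of $I+\ii y$. At it, $\tau_{1,2}=\alpha e^{\pm\ii\theta}$ with $\theta=\theta_y(z)\in[\kappa,\pi-\kappa]$.
\item The points of $\overline{G_2}$ are simple for the sampling functions $\sqrt{q(\cdot+\ii\eta)}$ and $b(\cdot+\ii\eta)$, and the standard measure of this pair has density at least $(1-\varepsilon/2)\rho$ there.
\end{enumerate}
We fix such an $\eta_0$ with
\begin{equation}\label{eq:eta0}
 4\pi\eta_0\le\min(\kappa^2,\kappa y_0).
\end{equation}
Then we fix $\eta$, $\varphi$, $\sigma$, and $Z$. The constants $c,C>0$ and the constants in the $O$-terms below may depend on these data. They do not depend on $n$, which is assumed to be large, nor on any other variable. The argument $z$ is often omitted.

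In $\mathcal R$, the root $\tau_1$ has no zeros for $\Re x\le\max I$, and $\tau_2$ has none for $\Re x\ge\min I$. We take their holomorphic logarithms determined by $\log\tau_{1,2}=\log\alpha\pm\ii\theta_y$ at $\xi_y$, with a fixed branch of $\log\alpha$ near $I$. For $\Re x\in I$ and for $s\in\mathcal R$ with small real part, put
\[
 S(x,z):=\int_0^x\log\tau_1\,\dd x'+\int_x^1\log\tau_2\,\dd x',\qquad
 \Lambda(s,z):=\int_1^{1+s}\log\tau_2\,\dd x'-\int_0^s\log\tau_1\,\dd x'.
\]
Let $W_y(z):=\Re S(\xi_y(z),z)$. Then
\begin{equation}\label{eq:shiftpot}
 \int_0^1\log\tau^*(s+x,z)\,\dd x=W_{\Im s}(z)+\Re\Lambda(s,z).
\end{equation}
Since $\partial_xS=2\ii\theta_y$ at $\xi_y$, we have
\begin{equation}\label{eq:slope}
 \partial_yW_y=-2\theta_y\in[-2\pi+2\kappa,-2\kappa].
\end{equation}

We abbreviate $W:=W_\eta$ and $\xi:=\xi_\eta$. These functions are smooth in $G_2$. By \eqref{eq:Umu}, \eqref{eq:shiftpot}, and (d),
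\begin{equation}\label{eq:laplace}
 \Delta W\ge2\pi(1-\varepsilon/2)\rho\quad\text{in }G_2.
\end{equation}
As $\Re\partial_xS=\log|\tau_1/\tau_2|$, properties (b) and (c) imply
\begin{equation}\label{eq:gauss}
 \Re S(x,z)\le W(z)-c|x-\xi(z)|^2,\qquad x\in I+\ii\eta.
\end{equation}

\subsection{An integral representation}

Let $\psi\in H^2(\HH_\eta)$ with $\|\psi\|_2<h^2$. From
\begin{equation}\label{eq:H2}
 |\psi(x)|\le\|\psi\|_2\,(\eta-\Im x)^{-1/2}
\end{equation}
we get $|\psi(x)|\le h$ for $\Im x\le\eta-h$. For $s$ in the narrow rectangle
\[
 \Sigma:=[-2h,2h]+\ii[-y_0,\eta-h],
\]
we redefine $x_l:=s+lh$, and we form $T_l$ and $D_{i,k}$ with these points and with the diagonal function $b+\psi$. Put $D(s):=D_{1,n}$, so that $D(0)=\det(z-J_n(\alpha,b+\psi))$. Formulas \eqref{eq:diag} and \eqref{eq:apriori} remain valid. As $\log\tau^*$ is Lipschitz continuous, \eqref{eq:shiftpot} gives
\begin{equation}\label{eq:Dbound}
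 |D(s)|\le C\prod_{l=1}^n\tau^*(x_l)\le C'\big|e^{n\Lambda(s)}\big|\,e^{nW_{\Im s}}.
\end{equation}

Let $s_*:=\ii(\eta-2h)$ and $\Gamma:=s_*+[-h/2,h/2]$. The next lemma uses the fact that, after a normalization, $D(s)$ is almost $h$-periodic. This idea comes from the complex WKB method for difference equations \cite{bus-fed} and is also used in \cite{shapiro}. Here we stop at the boundary of the domain of $\psi$, before any turning point is met.

\begin{lem}\label{lem:repr}
There are functions $\DD(\psi)(z)$ and $w(s)=w(s,z,\psi)$, $s\in\Gamma$, holomorphic in $z\in G_2$ and in $\psi$ for $\|\psi\|_2<h^2$, with the following properties. The function $\DD(\psi)$ is the product of $D(0)$ and a holomorphic function without zeros, $w=1+O(h)$, and
\begin{equation}\label{eq:repr}
 \DD(\psi)=n\int_\Gamma w(s)\,e^{-n\Lambda(s)}D(s)\,\dd s+O\big(e^{n(W-c)}\big).
\end{equation}
In particular, $\DD(\psi)=O(e^{nW})$.
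\end{lem}

\begin{proof}
\textbf{A shift by one site:} Let $m:=n-\lfloor\kappa n\rfloor$. For $m-1\le l\le n+1$, write $(D_{m,l},D_{m,l-1})^T=V(x_l)(u_l,u_l')^T$. Then $|u_{m-1}|=|u'_{m-1}|$. By \eqref{eq:diag}, (b), and induction,
\[
 |u_l/u'_l|\le e^{-\kappa}|u_{l-1}/u'_{l-1}|+Ch\le1\quad\text{and}\quad u'_l=\tau_2(x_l)\,u'_{l-1}(1+O(h)).
\]
Hence $u_{n+1}/u'_{n+1}=O(h)$, and
\[
 \frac{D_{m,n+1}}{D_{m,n}}=\tau_2(1+s)+O(h),\qquad|D_{m,n}|\ge c\prod_{l=m}^n|\tau_2(x_l)|.
\]
The sequences $D_{1,k}$ and $D_{m,k}$ solve the same recurrence in $k$. Their Casoratian is
\[
 D_{1,n+1}D_{m,n}-D_{1,n}D_{m,n+1}=-D_{1,m-2}\prod_{l=m-1}^nq(x_l).
\]
We divide by $D_{m,n}$ and use $q=\tau_1\tau_2$, \eqref{eq:apriori}, and (b). This yields
\[
 D_{1,n+1}=\frac{D_{m,n+1}}{D_{m,n}}\,D(s)+O\Big(e^{-\kappa^2n}\prod_{l=1}^n\tau^*(x_l)\Big).
\]
Reversing the order of the sites, we get the same formula with $D(s)$ replaced by $D_{2,n+1}=D(s+h)$, and with a quotient of minors equal to $\tau_1(s)+O(h)$. Moreover,
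\[
 e^{n(\Lambda(s+h)-\Lambda(s))}=\frac{\tau_2(1+s)}{\tau_1(s)}\,(1+O(h)).
\]
Comparing the two expressions for $D_{1,n+1}$, we find that, if $s,s+h\in\Sigma$,
\begin{equation}\label{eq:quasi}
 e^{-n\Lambda(s+h)}D(s+h)=e^{r(s)}e^{-n\Lambda(s)}D(s)+O\big(e^{n(W_{\Im s}-\kappa^2)}\big),
\end{equation}
where $r=O(h)$ is holomorphic in $s$, $z$, and $\psi$.

\textbf{Removal of the factor $e^r$:} Let $\Sigma':=[-h/2,h/2]+\ii[-y_0/2,\eta-2h]$. Its upper side is $\Gamma$. In the interior of $\Sigma'$, define
\[
 \gamma(s):=\frac1{2\ii h}\int r(t)\cot\frac{\pi(t-s)}h\,\dd t,
\]
where $t$ runs upwards through $\Sigma\cap\{\Re t=-h/2\}$. The path separates the poles $s-h$ and $s$. Keeping its end-points, we may bend it near $s$ so that it passes through $s-h/2$ and stays at distance at least $h/4$ from all poles. This continues $\gamma$ to a neighborhood of $\Sigma'$. By the residue theorem, $\gamma(s+h)-\gamma(s)=r(s)$ on the left side of $\Sigma'$. Since $r=O(h)$ and $1/\sin^2$ decays exponentially in the imaginary direction, $|\gamma'|\le C$ in $\Sigma'$.

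Put $w(s):=e^{\gamma(s_*)-\gamma(s)}$, $R(s):=w(s)e^{-n\Lambda(s)}D(s)$, and $\DD(\psi):=R(0)$. Then $w$ is bounded in $\Sigma'$ and equals $1+O(h)$ on $\Gamma$. By \eqref{eq:Dbound}, $R(s)=O(e^{nW_{\Im s}})$. By \eqref{eq:quasi}, $R(s+h)-R(s)=O(e^{n(W_{\Im s}-\kappa^2)})$ on the left side of $\Sigma'$.

\textbf{The contour integral:} The residue theorem gives
\[
 R(0)=-\oint_{\partial\Sigma'}\frac{nR(s)}{1-e^{2\pi\ii ns}}\,\dd s.
\]
On the vertical sides, the denominator equals $1+e^{-2\pi ny}$, where $y=\Im s$. By \eqref{eq:slope}, $e^{nW_y}\le(1+e^{-2\pi ny})e^{nW_0}$. So these two sides together contribute $O(ne^{n(W_0-\kappa^2)})$. On the lower side, the denominator has modulus at least $e^{\pi ny_0}/2$, and $W_{-y_0/2}\le W_0+(\pi-\kappa)y_0$. This side contributes $O(e^{n(W_0-\kappa y_0)})$. Since $W_0\le W+2\pi\eta$, both contributions are $O(e^{n(W-c)})$ by \eqref{eq:eta0}. On $\Gamma$, the denominator is $1+O(e^{-2\pi n\eta})$. This proves \eqref{eq:repr}.
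\end{proof}

\subsection{The linearization}

\begin{lem}\label{lem:lin}
We have $\DD(0)=O(h^5e^{nW})$. Further, there is a function $a(x,z)$, independent of $n$, holomorphic and without zeros near $(I+\ii\eta)\times\overline{G_2}$, such that
\[
 \DD'(0)\psi=-n\int_{I+\ii\eta}\psi(x)\,a(x,z)\,e^{nS(x,z)}\,\dd x+O\big(n^{-1/4}\|\psi\|_2\,e^{nW}\big)
\]
for all $\psi\in H^2(\HH_\eta)$.
\end{lem}

\begin{proof}
We first evaluate the minors for $\psi=0$ and $s\in\Gamma$. For $j=1,2$, there are holomorphic functions $\tau_{j,1},\dots,\tau_{j,5}$ such that $\omega_j:=\tau_j+\sum_{p=1}^5h^p\tau_{j,p}$ satisfies
\[
 \omega_j(x)\,\omega_j(x-h)-(z-b(x))\,\omega_j(x-h)+q(x-h)=O(h^6).
\]
Indeed, the coefficient of $h^p$ on the left is $\pm(\tau_1-\tau_2)\tau_{j,p}$ plus terms already determined. If $\tau_j$ is replaced by $\omega_j$ in the matrix $V$, then \eqref{eq:diag} improves to
\[
 V(x_l)^{-1}T_lV(x_{l-1})=\diag(\omega_1(x_{l-1}),\omega_2(x_{l-1}))+O(h^6).
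\]
Multiplying at most $n$ such matrices, we obtain
\begin{equation}\label{eq:wkb}
 D_{i+1,k}=\frac{\prod_{l=i}^k\omega_1(x_l)-\prod_{l=i}^k\omega_2(x_l)}{\omega_1(x_i)-\omega_2(x_i)}+O\Big(h^5\prod_{l=i+1}^k\tau^*(x_l)\Big).
\end{equation}
For $i=0$ and $k=n$, both products in the numerator are exponentially smaller than $\prod\tau^*(x_l)$, by (b). Hence
\begin{equation}\label{eq:Dsmall}
 e^{-n\Lambda(s)}D(s)=O(h^5e^{nW}),
\end{equation}
and the first claim follows from \eqref{eq:repr}.

The derivative of $D(s)$ at $0$ in the direction $\psi$ is $-\sum_{k=1}^n\psi(x_k)D_{1,k-1}D_{k+1,n}$. By \eqref{eq:wkb}, the main part of $D_{1,k-1}D_{k+1,n}$ consists of four terms. Three of them contain the smaller root along one of the two end intervals in (b), so they are exponentially smaller than $\prod\tau^*(x_l)$. The fourth is
\[
 \frac{\prod_{l=0}^{k-1}\omega_1(x_l)\prod_{l=k}^n\omega_2(x_l)}{(\omega_1(s)-\omega_2(s))(\omega_2(x_k)-\omega_1(x_k))}.
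\]
By (c), it is exponentially smaller as well if $\Re x_k\notin I$. If $\Re x_k\in I$, we apply the trapezoidal rule to the sums of the logarithms. The term then equals
\[
 \tilde a(s,x_k,z)\,e^{n(S(x_k,z)+\Lambda(s,z))}(1+O(h)),
\]
where $\tilde a$ is holomorphic, has no zeros, and does not depend on $n$. Put $a(x,z):=\tilde a(\ii\eta,x,z)$. As $s=\ii\eta+O(h)$, we get
\[
 e^{-n\Lambda(s)}D_{1,k-1}D_{k+1,n}=a(x_k,z)e^{nS(x_k,z)}(1+O(h))+O(h^5e^{nW}),
\]
where the first term is to be omitted if $\Re x_k\notin I$.

Now we differentiate \eqref{eq:repr} at $\psi=0$. By Cauchy's estimate in the ball of radius $h^2$, the derivative of the remainder is exponentially small compared with $e^{nW}$, and the derivative of $w$ is $O(h^{-1})$. The latter is multiplied by \eqref{eq:Dsmall} and is therefore negligible. As $s$ runs through $\Gamma$ and $k$ through $1,\dots,n$, the points $x_k$ cover the segment $s_*+[h/2,1+h/2]$ once. Consequently,
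\[
 \DD'(0)\psi=-n\int_{I+s_*}\psi\,a\,e^{nS}(1+O(h))\,\dd x+O\big(h^4\|\psi\|_2e^{nW}\big).
\]
By \eqref{eq:gauss}, the norm of $e^{nS}$ in $L^2(I+s_*)$ is $O(n^{-1/4}e^{nW})$. So the Cauchy--Schwarz inequality bounds the contribution of the term $O(h)$ as claimed. Finally, we move the segment up to $I+\ii\eta$. The two vertical sides give exponentially small contributions by \eqref{eq:gauss} and \eqref{eq:H2}.
\end{proof}

\subsection{An approximate inverse}

Let $\mathcal H$ be the Banach space of bounded holomorphic functions in $G_1$, with the norm $\|F\|:=\sup_{G_1}|F|e^{-nW}$. The proof of the next lemma is modeled on the reproducing formula of Berman, Berndtsson, and Sj\"ostrand \cite{bbs}.

\begin{lem}\label{lem:inverse}
For every $F\in\mathcal H$, there is $\psi\in H^2(\HH_\eta)$, vanishing on $Z$, such that $\|\psi\|_2\le C\|F\|$ and
\[
 |\DD'(0)\psi-F|\le Cn^{-1/4}\|F\|\,e^{nW}\quad\text{in }G_0.
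\]
\end{lem}

\begin{proof}
Assume that $\|F\|=1$ and $z\in G_0$. Let $\chi\in C_c^\infty(G_1)$ be equal to $1$ near $\overline{G_0}$, and put
\[
 E(z,\zeta):=\exp\big(nS(\xi(\zeta),z)-nS(\xi(\zeta),\zeta)\big).
\]
By \eqref{eq:gauss},
\begin{equation}\label{eq:FE}
 |F(\zeta)E(z,\zeta)|\le e^{nW(z)-cn|\xi(\zeta)-\xi(z)|^2}.
\end{equation}
By (d), the functions $\Re\xi$ and $\theta_\eta$ are smooth coordinates in $G_2$. Hence
\begin{equation}\label{eq:FEint}
 \int_{G_1}|F(\zeta)E(z,\zeta)|\,\dd A(\zeta)\le Cn^{-1/2}e^{nW(z)}.
\end{equation}

We have $\dbar_\zeta E=n(z-\zeta)N(z,\zeta)E$, where
\[
 N(z,\zeta):=\frac{\partial_xS(\xi(\zeta),z)-\partial_xS(\xi(\zeta),\zeta)}{z-\zeta}\,\dbar\xi(\zeta)
\]
is smooth in both variables and holomorphic in $z$. If $\xi(z)=\xi(\zeta)$, the quotient equals
\[
 \frac{\ii\,(\theta_\eta(z)-\theta_\eta(\zeta))}{\alpha(\xi(\zeta))\,(\cos\theta_\eta(z)-\cos\theta_\eta(\zeta))},
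\]
understood as a limit for $z=\zeta$. Also $\dbar\xi\ne0$, because $\Im\xi$ is constant. Thus $N$ has no zeros on the set $\{\xi(z)=\xi(\zeta)\}$.

We apply the Cauchy--Pompeiu formula to the function $\chi FE(z,\cdot)$ at the point $z$. The term with $\dbar\chi$ is estimated by \eqref{eq:FEint}, and we get
\begin{equation}\label{eq:pompeiu}
 F(z)=\frac n\pi\int\chi(\zeta)F(\zeta)N(z,\zeta)E(z,\zeta)\,\dd A(\zeta)+O\big(n^{-1/2}e^{nW(z)}\big).
\end{equation}

Let $\Theta$ be the finite Blaschke product of $\HH_\eta$ with the zero set $Z$, and let $a_1(x,z):=\Theta(x)a(x,z)$. Put
\[
 N_1(z,\zeta):=\frac{a_1(\xi(\zeta),z)}{a_1(\xi(\zeta),\zeta)}\,N(\zeta,\zeta).
\]
We claim that $N$ may be replaced by $N_1$ in \eqref{eq:pompeiu}. The difference $N-N_1$ is holomorphic in $z$ and vanishes for $z=\zeta$. So it can be written as $(z-\zeta)(g_1N+g_2)$, where $g_1$ and $g_2$ are smooth, independent of $n$, and $g_2=0$ near the set $\{\xi(z)=\xi(\zeta)\}$. The contribution of $g_2$ is exponentially small by \eqref{eq:FE}. The contribution of $g_1$ is
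\[
 \frac1\pi\int\chi Fg_1\,\dbar_\zeta E\,\dd A=-\frac1\pi\int FE\,\dbar_\zeta(\chi g_1)\,\dd A=O\big(n^{-1/2}e^{nW(z)}\big).
\]
This proves the claim. Integrating first over the level sets of $\xi$, we arrive at
\begin{equation}\label{eq:super}
 F(z)=n\int_{I+\ii\eta}f(x)\,a_1(x,z)\,e^{nS(x,z)}\,\dd x+O\big(n^{-1/2}e^{nW(z)}\big).
\end{equation}
Here $f$ does not depend on $z$, and $|f|\le C$ because $|F(\zeta)e^{-nS(\xi(\zeta),\zeta)}|\le1$.

Extend $f$ by zero to the line $\Im x=\eta$. Decompose it orthogonally as $f=f_-+f_+$, where $f_-$ and $f_+$ belong to the Hardy spaces of the half-planes below and above this line. In the integral with $f_+$, we raise the segment by a small fixed amount. On the raised segment and on the two vertical sides, $\Re S\le W-c$. This follows from \eqref{eq:gauss} and from the inequality $\partial_y\Re S=-2\theta_\eta\le-2\kappa$ at $\xi(z)$. So the contribution of $f_+$ to \eqref{eq:super} is exponentially small compared with $e^{nW}$. By Lemma~\ref{lem:lin}, the function $\psi:=-\Theta f_-$ has the required properties.
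\end{proof}

Lemma~\ref{lem:inverse} controls the error only in the smaller domain $G_0$. The admissibility of $\sigma$ compensates for this loss. Put $\Pi(z):=\prod_j(z-z_j)^{\lfloor t_jn\rfloor}$ and, for $F\in\mathcal H$,
\[
 [F]:=\inf\big\{\|\tilde F\| \bigm| \tilde F\in\mathcal H,\ (\tilde F-F)/\Pi\text{ is holomorphic in }G_1\big\}.
\]
This is a continuous seminorm, and $[F]=0$ if and only if $F/\Pi$ is holomorphic.

\begin{lem}\label{lem:extension}
For all $F\in\mathcal H$, we have $[F]\le C\sup_{G_0}|F|e^{-nW}$.
\end{lem}

\begin{proof}
Assume that the supremum equals $1$. Let $v$ be as in \eqref{eq:adm}, and put $\Psi:=2n(W-v)-2\log|\Pi|$. By \eqref{eq:adm} and \eqref{eq:laplace},
\[
 \Delta\Psi\ge2\pi n\varepsilon\rho+4\pi\sum_j\big(t_jn-\lfloor t_jn\rfloor\big)\delta_{z_j}\ge cn\quad\text{in }G_2.
\]
In particular, $\Psi$ agrees almost everywhere with a subharmonic function. Let $\chi_0\in C_c^\infty(G_0)$ be equal to $1$ near $K$. Let $g$ be the solution of $\dbar g=F\,\dbar\chi_0/\Pi$ in $G_2$ given by Theorem~\ref{thm:hormander}. It is smooth, and holomorphic near $K$. Since $v\ge0$, and $v=0$ on the support of $\dbar\chi_0$, the function $H:=\Pi g$ satisfies
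\[
 \int_{G_2}|H|^2e^{-2nW}\dd A\le\int_{G_2}|g|^2e^{-\Psi}\dd A\le\frac Cn\quad\text{and}\quad|\dbar H|\le Ce^{nW}.
\]

For a smooth function $f$ on a disk of radius $r$ with center $z$, the Cauchy--Pompeiu formula gives $|f(z)|\le C(r^{-1}\|f\|_{L^2}+r\sup|\dbar f|)$. Take $z\in G_1$ and $r=n^{-1/2}$. On this disk, $nW=\Re\ell+O(1)$ for a polynomial $\ell$ of degree at most one. The choice $f=He^{-\ell}$ yields $|H(z)|\le Ce^{nW(z)}$. Hence $\tilde F:=\chi_0F-H$ is holomorphic, $\|\tilde F\|\le C$, and $\tilde F-F=-\Pi g$ near $K$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By Lemma~\ref{lem:repr}, $\DD$ is a holomorphic map from the ball $\|\psi\|_2<h^2$ to $\mathcal H$, bounded uniformly in $n$. Cauchy's estimate gives
\begin{equation}\label{eq:lip}
 \|\DD'(\psi)-\DD'(0)\|\le Ch^{-4}\|\psi\|_2\quad\text{for }\|\psi\|_2\le h^2/2.
\end{equation}
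Given $F\in\mathcal H$, we apply Lemma~\ref{lem:inverse} to a function $\tilde F$ as in the definition of $[F]$ with $\|\tilde F\|\le2[F]$, and then we use Lemma~\ref{lem:extension}. We obtain $\psi$, vanishing on $Z$, such that
\begin{equation}\label{eq:right}
 \|\psi\|_2\le C_1[F]\quad\text{and}\quad[\DD'(0)\psi-F]\le C_1n^{-1/4}[F].
\end{equation}

We now iterate as in Graves' theorem \cite{graves}. Let $\psi^{(0)}:=0$, and let $\psi^{(p+1)}-\psi^{(p)}$ be given by \eqref{eq:right} for $F=-\DD(\psi^{(p)})$. Put $e_p:=[\DD(\psi^{(p)})]$. By Lemma~\ref{lem:lin}, $e_0=O(h^5)$. Suppose that $e_i\le2^{-i}e_0$ for all $i\le p$. Then $\psi^{(p)}$ and $\psi^{(p+1)}$ have norms at most $2C_1e_0=O(h^5)$. By \eqref{eq:lip} and \eqref{eq:right},
\[
 e_{p+1}\le C(n^{-1/4}+h)\,e_p\le e_p/2.
\]
So the iterates converge to a function $\psi_n$ which vanishes on $Z$ and satisfies $\|\psi_n\|_2=O(h^5)$ and $[\DD(\psi_n)]=0$. By Lemma~\ref{lem:repr}, the polynomial $\Pi$ divides $\det(z-J_n(\alpha,b+\psi_n))$.
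\end{proof}

\section{An application to the solvable models}\label{sec:appl}

\subsection{The Charlier and Lommel models}

The Charlier model of \cite{bs-charlier} has the sampling functions $\alpha(x)=\ii\sqrt{ax}$ and $\beta(x)=x$, where $a>0$. Here $q(x)=-ax$, and all points with $0<\Re z<1$ and $|\Im z|<2\sqrt{a\Re z}$ are simple. By Theorem~\ref{thm:analytic}, for every $a>0$, arbitrarily small real-analytic perturbations of the diagonal destroy the existence of the limit found there.

The Lommel model of \cite{bs-lommel} has a constant $\alpha$ and an affine $\beta$. Near it, Theorem~\ref{thm:key} yields a statement on exact multiplicities.

\begin{cor}
Let $0<t<1/2$ and $\delta>0$. There are $\eta>0$ and a function $\varphi$, holomorphic in $\HH_\eta$ with $|\varphi|+|\varphi'|\le\delta$, such that, for infinitely many $n$, the matrix $J_n(1,4\ii x+\varphi)$ has a Jordan block of size at least $\lfloor tn\rfloor$ with the eigenvalue $2\ii$.
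\end{cor}

\begin{proof}
For $\alpha=1$ and $\beta(x)=4\ii x$, the simple points fill the square $(-2,2)+\ii(0,4)$, and $\rho\ge1/(8\pi)$. Let $K$ be the disk of radius $r<2$ centered at $2\ii$. By \eqref{eq:vB}, the measure $t\delta_{2\ii}$ is $(K,\varepsilon)$-admissible if $t\le(1-\varepsilon)r^2/8$. Fix such $r$ and $\varepsilon$, and the corresponding $\eta_0$. We may assume that $\delta\le\eta_0$.

Choose numbers $\eta_0>\eta_1>\eta_2>\cdots$ with a positive limit $\eta$, and put $\varphi_1:=0$. In the $p$-th step, apply Theorem~\ref{thm:key} to $\eta_p$ and $\varphi_p$, with $Z$ the union of the grids of orders $n_1,\dots,n_{p-1}$. Take $n_p$, larger than these orders, such that $|\psi_{n_p}|+|\psi_{n_p}'|\le2^{-p}\delta$ in $\HH_{\eta_{p+1}}$, and put $\varphi_{p+1}:=\varphi_p+\psi_{n_p}$. Later steps do not change the matrix of order $n_p$. So, for $\varphi:=\lim_p\varphi_p$, the eigenvalue $2\ii$ of this matrix has algebraic multiplicity at least $\lfloor tn_p\rfloor$. Its geometric multiplicity is one, because the off-diagonal entries are nonzero.
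\end{proof}

\subsection{Concluding remarks}

\begin{enumerate}[1.]
\item It is observed in \cite[Sec.~4.2]{bs-charlier} that methods based on traces fail for complex sampling functions, because moments do not determine a measure in the plane. Theorem~\ref{thm:smooth} shows that, for smooth functions, this ambiguity is present in the matrices themselves.

\item Our method needs the boundary of the domain of analyticity to lie closer to $[0,1]$ than the complex turning points. It gives no information about convergence for polynomial or entire sampling functions, and it does not contradict \cite[Conj.~1.2]{shapiro} for those classes. It does show that, for discrete Schr\"odinger matrices, genericity in that conjecture cannot be understood as Baire category in an arbitrary space of holomorphic potentials.

\item If the frozen segments overlap, we have proved that divergence is typical, but we have not determined $\LL(\beta)$. The linearization then involves several points $\xi(z)$ at once, and we do not know whether all of $\MM(\beta)$ can be attained.
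\end{enumerate}

\end{document}
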